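\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\F}{\mathcal F}
\newcommand{\Sy}{\mathcal S}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Int}{int}
\numberwithin{equation}{section}

\begin{document}

\title{Reeb graphs of surfaces are stable in Hofer's metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A function on a closed surface with an area form has a Reeb graph and
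generates a Hamiltonian flow. The graph is known to be stable under
uniformly small changes of the function. We prove that it is also stable
under Hofer-small changes of the flow, combined with arbitrary
area-preserving conjugations. More precisely, for any smooth $f$ and $g$,
the Hofer distance between the conjugacy classes of their time-$t$ maps,
divided by $t$, has a limit as $t\to0$. This limit agrees, within a factor
$3$, with the distance between the orbits of $f$ and $g$ under
area-preserving diffeomorphisms. Thus measured Reeb graphs describe Hofer's
geometry of conjugacy classes to first order at the identity. It follows
that the edit distance is Hofer stable, and that two flows generated by
simple Morse functions are smoothly conjugate as soon as they are
approximately conjugate to first order.
\end{abstract}

\maketitle

\section*{Introduction}

Reeb graphs of surfaces are studied for two different reasons. In shape
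analysis, the Reeb graph of a function is a signature, to be compared with
other signatures by means of a distance. In Hamiltonian dynamics and ideal
hydrodynamics, the same graph, weighted by area, classifies the flow of the
function up to conjugacy \cite{IKM}.

For the first purpose one needs to know which perturbations the graph can
withstand. Di Fabio and Landi \cite{DL} introduced an edit distance $d_E$
between Reeb graphs of simple Morse functions on a surface. They proved that
it is bounded by the maximum norm of the difference of the functions, and
that it is the largest distance with this property. Later work extended
this optimality to general Reeb graphs \cite{BLM} and compared it with other
distances \cite{BBF}. In all these results, the perturbation is a uniformly
small change of the function.

For flows, the natural measure of a perturbation is Hofer's metric $d_H$
\cite{Ho}. It is far more permissive: two flows can be arbitrarily close for
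all times although the maximum point of one function is the minimum point of
the other. Some features of a function are known to survive such
perturbations. The main one is the Floer barcode \cite{PS}, which for short
times reproduces the persistence diagrams of the function \cite{PRSZ}, and
which has been used to study approximate conjugacy \cite{LSV}. Persistence
diagrams, however, do not determine the Reeb graph. Braids of periodic orbits
survive sufficiently small perturbations \cite{AM,Kh}. On the other hand, for
long times most of the Reeb graph is lost: on the sphere, Buhovsky,
Feuerstein, Polterovich and Shelukhin \cite{BFPS} showed that every
autonomous Hamiltonian diffeomorphism is conjugate, up to a bounded Hofer
error, to one generated by a function of the height. For short times, the
distance from an autonomous flow to the identity was computed by Lalonde and
McDuff \cite{LM}. To our knowledge, there has been no such description, even
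up to a constant factor, of the distance between the conjugacy classes of two
arbitrary autonomous flows.

Our main result gives one. Let $\Sy$ be the group of diffeomorphisms
preserving an area form $\omega$ on a closed surface. Write $\p_f^t$ for the
flow of $f$, and $\osc u=\max u-\min u$. We prove in Theorem \ref{main} that,
for all smooth $f$ and $g$,
\[
\frac13\,\inf_{h\in\Sy}\osc(f-g\circ h)\;\le\;
\lim_{t\to0^+}\frac1t\inf_{h\in\Sy}d_H\big(\p_f^t,\,h^{-1}\p_g^th\big)
\;\le\;\inf_{h\in\Sy}\osc(f-g\circ h).
\]
The content is in the first inequality. The conjugating map in the middle term
may depend on $t$ and may be arbitrarily complicated. For simple Morse
functions, the outer terms depend only on the measured Reeb graphs. So the
whole measured Reeb graph is stable in Hofer's metric. Conversely, no other
Hofer--Lipschitz conjugacy invariant can discriminate better, to first order,
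by more than a constant factor.

Our second contribution concerns the distances used in shape comparison. The
edit distance, and with it every distance that is stable in the usual sense,
is Hofer stable (Corollary \ref{edit}). We also obtain a rigidity statement:
if the time-$t$ maps of two simple Morse functions are conjugate up to a
Hofer error $o(t)$, then the two flows are smoothly conjugate
(Corollary \ref{rigid}).

The proof has to construct a reparameterization of the surface $M$, and it
finds one in dimension four. A short Hofer path allows us to place graphs of
$f$ and graphs of $g$ alternately in $M\times S^2$. We fiber this manifold by
symplectic spheres that cross all these graphs vertically. The level curves of
$f$ and $g$ then project to disjoint, interlaced curves in the space of
spheres. Finally, a quasimorphism \emph{of the fiber sphere} shows that the
regions between these curves have almost non-negative area. The passage from
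Hofer paths to regions bounded by graphs comes from \cite{LM}, and the
foliations by holomorphic spheres from \cite{Gr,Mc}. Savelyev \cite{Sa} used
such foliations in Hofer geometry to shorten loops. The relation between
curvature and products of conjugacy classes is due to Entov \cite{En}, and the
quasimorphism to Entov and Polterovich \cite{EP}.
\\

\noindent Section \ref{graphs} reviews measured Reeb graphs and the distances
between them. Section \ref{hofer} defines the Hofer distance between conjugacy
classes and proves the easy inequality. Section \ref{fib} develops the
four-dimensional tools, and Section \ref{stab} proves the main theorem.
Section \ref{conseq} draws the consequences.
\\

Some questions are left open. We do not know whether the factor $3$ can be
replaced by $1$; Corollary \ref{height} shows that it can for monotone
functions of the height on the sphere. Our method is confined to surfaces. It
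also says nothing about how to compute these distances.

\section{Measured Reeb graphs of surfaces}\label{graphs}

Throughout, $M$ is a closed connected surface, oriented by an area form
$\omega$. The area of $U\subset M$ is written $|U|$. All functions and maps are
smooth. A Morse function is \emph{simple} if its critical values are distinct.

The \emph{Reeb graph} $\Gamma_f$ of a simple Morse function $f$ is the space of
connected components of its level sets, labeled by the values of $f$. The
\emph{measured Reeb graph} is $\Gamma_f$ together with the push-forward of the
area measure. An isomorphism of measured Reeb graphs is a homeomorphism
preserving labels and measures. We use the edit distance only through the
first of the following two results.

\begin{theorem}[{\cite[Thm.~5.6, Cor.~5.7]{DL}}]\label{DLthm}
For simple Morse functions $f,g$ on $M$,
\[
d_E(\Gamma_f,\Gamma_g)=\inf_\xi\|f-g\circ\xi\|_{C^0},
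\]
where $\xi$ ranges over all diffeomorphisms of $M$. This number is zero only if
the labeled Reeb graphs are isomorphic.
\end{theorem}

\begin{theorem}[{\cite[Sect.~3]{IKM}}]\label{IKMthm}
Two simple Morse functions $f,g$ have isomorphic measured Reeb graphs if and
only if $f=g\circ h$ for some $h\in\Sy$.
\end{theorem}

A flow does not change when a constant is added to its Hamiltonian. We
therefore compare functions up to constants.

\begin{defi}
For functions $f,g$ on $M$, let
\[
d_\omega(f,g)=\inf_{h\in\Sy}\osc(f-g\circ h).
\]
If $f,g$ are simple Morse functions, let
$\bar d_E(\Gamma_f,\Gamma_g)=\inf_{c\in\R}d_E(\Gamma_f,\Gamma_{g+c})$.
\end{defi}

By Theorem \ref{IKMthm}, $d_\omega$ induces a pseudo-metric on measured Reeb
graphs, and it is the largest one that is bounded by $\osc(f-g)$. It is thus
the counterpart of the edit distance for graphs with a measure. Since
$\min_c\|u-c\|_{C^0}=\frac12\osc u$, Theorem \ref{DLthm} gives
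\begin{equation}\label{dEomega}
2\,\bar d_E(\Gamma_f,\Gamma_g)=\inf_\xi\osc(f-g\circ\xi)\le d_\omega(f,g).
\end{equation}

\section{Hofer distance between conjugacy classes}\label{hofer}

The vector field of a Hamiltonian $H$ is defined by $\iota_{X_H}\omega=-dH$,
and its flow is written $\p_H^s$. The time-one maps of time-dependent
Hamiltonians form the group $\Ham(M)$. Hofer's distance $d_H(\p,\psi)$ is the
infimum of $\int_0^1\osc H_s\,ds$ over all $H$ with $\p_H^1=\p\psi^{-1}$. It is
a bi-invariant metric, and it is invariant under conjugation by $\Sy$. The
group $\pi_1\Ham(M)$ has order $2$ for the sphere and is trivial for the other
surfaces. For these facts see \cite{Po}.

For autonomous $g$ and $h\in\Sy$ we have $\p_{g\circ h}^t=h^{-1}\p_g^th$. Hence
the distance between the conjugacy classes of $\p_f^t$ and $\p_g^t$ is
\[
D_t(f,g)=\inf_{h\in\Sy}d_H(\p_f^t,\p_{g\circ h}^t).
\]

\begin{prop}\label{limit}
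The limit $\delta_H(f,g)=\lim_{t\to0^+}D_t(f,g)/t$ exists, and
\[
\delta_H(f,g)=\sup_{t>0}\frac{D_t(f,g)}t\le d_\omega(f,g).
\]
\end{prop}

\begin{proof}
We have $d_H(\p_f^t,\p^t_{g\circ h})\le t\osc(f-g\circ h)$, which gives the
inequality. By bi-invariance, $d_H(\p^k,\psi^k)\le k\,d_H(\p,\psi)$. Therefore
$D_T\le\lfloor T/t\rfloor D_t+t(\osc f+\osc g)$ for all $T,t>0$. It follows
that $D_T/T\le\liminf_{t\to0}D_t/t$ for every $T$.
\end{proof}

A smooth path in $\Ham(M)$ that leaves the identity with velocity $X_f$ is at
Hofer distance $O(t^2)$ from $\p_f^t$. So $\delta_H$ governs the distance
between conjugacy classes along any two smooth paths leaving the identity,
whether or not they are autonomous.

\begin{exa}
A maximum point and a minimum point of $f$ can be exchanged by some
$h\in\Ham(M)$ with $d_H(h,\id)$ as small as we please. Put $g=f\circ h$. Then
$d_H(\p_f^t,\p_g^t)\le2d_H(h,\id)$ for all $t$, whereas $\osc(f-g)=2\osc f$.
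Thus a map that almost conjugates two flows need not bring the two functions
close to each other.
\end{exa}

\section{Fibrations by symplectic spheres}\label{fib}

For $t,R>0$, let $S$ be the sphere obtained from the cylinder
$[-R,R]\times\R/\Z$, with coordinates $(r,s)$, by collapsing each boundary
circle. We work in
\[
X=X(t,R)=M\times S,\qquad \Omega=\omega+t\,dr\wedge ds .
\]
The surfaces $M_\pm=\{r=\pm R\}$ are the \emph{poles}. The group $H_2(X)$ is
generated by $[M]$ and by the class $B$ of $\{x\}\times S$, which has area
$2Rt$. A symplectomorphism of $X$ is \emph{admissible} if it preserves each
pole and acts trivially on $H_2(X)$.

The first lemma converts Hofer closeness into uniform closeness in $X$.

\begin{lem}\label{suspension}
Let $f,g$ have mean zero, and assume $D_{t/2}(f,g)<\eps t$. Then there is
$c\in(-\eps,\eps)$ with the following property. For every $R_0>0$ there exist
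$R>R_0$ and an admissible symplectomorphism $\Lambda$ of $X(t,R)$ such that
\[
|(f+r)\circ\Lambda-(g+c+r)|<\eps\qquad\text{on }\{|r|\le R_0\}.
\]
\end{lem}

\begin{proof}
Choose $h\in\Sy$ with $d_H(\p_f^{t/2},\p_{g\circ h}^{t/2})<\eps t$. If
$\Lambda$ works for $g\circ h$, then $\Lambda\circ(h^{-1}\times\id)$ works for
$g$. So we may assume $h=\id$.

The map $\p_g^{-t/2}\p_f^{t/2}$ is generated by a Hamiltonian $K$ with
$\int\osc K_s\,ds<\eps t$. Take a smooth function $m(s)>\osc K_s$ with
$\int_0^1 m<\eps t$, and use the normalized primitive of $m$ as a new time.
This makes $\osc K_s<\eps t$ for every $s$. After a further slight change of
time and the addition of a function of $s$, we may assume that $K_s=0$ for $s$
near $0$ and $1$, and that $|K|<\eps t/2$.

The Hamiltonian $G'_s=\frac t2g+K_s\circ\p_g^{-st/2}$ has time-one map
$\p_f^{t/2}$ and extends $1$-periodically in $s$. Put $G_s=2G'_{2s}$. Then
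$|G_s-tg|<\eps t$, and $\lambda_s=\p_f^{ts}\circ(\p_G^s)^{-1}$ has period $1/2$.
As a loop parameterized by $\R/\Z$, it is therefore contractible in $\Ham(M)$.

For any Hamiltonian $H$, the map
$(x,r,s)\mapsto(\p_H^sx,\;r-H_s(\p_H^sx)/t,\;s)$ preserves $\Omega$ on
$M\times\R\times\R$. Composing this map for $H=tf$ with the inverse of the map
for $H=G$, we obtain the symplectomorphism
\[
\Lambda_0(x,r,s)=\big(\lambda_sx,\;r+G_s(x)/t-f(\lambda_sx),\;s\big)
\]
of $M\times\R\times\R/\Z$. It satisfies $(f+r)\circ\Lambda_0=r+G_s/t$.

Choose a smooth homotopy of loops $\lambda_{s,\tau}$ from $\lambda_{s,0}=\id$ to
$\lambda_{s,1}=\lambda_s$. Let $L_{s,\tau}$ be the mean zero Hamiltonian that
generates $\tau\mapsto\lambda_{s,\tau}$. Regard it as a Hamiltonian on
$M\times\R\times\R/\Z$, with time $\tau$. Its flow fixes $s$ and moves $r$ with
velocity $-\partial_sL/t$. So its time-one map has the form
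\[
\Lambda_1(x,r,s)=(\lambda_sx,\;r+b(x,s),\;s),
\]
where $b(\cdot,s)$ has mean zero. The map $\Lambda_1^{-1}\Lambda_0$ only changes
$r$, by a function $\kappa(x,s)$. Since this map is symplectic, $\kappa$ depends
only on $s$. Averaging over $M$ shows that $\kappa(s)$ is the mean of $G_s/t$,
so $|\kappa|<\eps$.

Put $c=-\int_0^1\kappa$. The map $r\mapsto r+\kappa(s)+c$ is generated by a
function of $s\in\R/\Z$. Hence
$\Lambda_2(x,r,s)=\Lambda_0(x,r+c,s)$ is generated by Hamiltonians that do not
depend on $r$, and it satisfies the required inequality everywhere. These
Hamiltonians move $r$ by a bounded amount. Cutting them off at large $|r|$ gives
a compactly supported Hamiltonian diffeomorphism $\Lambda$ equal to $\Lambda_2$
on $\{|r|\le R_0\}$. For large $R$ it extends by the identity to $X(t,R)$.
\end{proof}

We have no control on $R$ or on the derivatives of $\Lambda$. It is therefore
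essential that the estimates below do not depend on them.

Fix functions $f,g$ and a constant $C_0\ge1$ bounding $|f|$ and $|g|$. Assume
$R\ge R_0=5C_0+3$. Fix also a complex structure $I_M$ on $M$ compatible with
$\omega$, and use the associated metric.

\begin{defi}
A \emph{frame} is a pair $(\Psi,u)$, where $\Psi$ is an admissible
symplectomorphism and $u\in\{f,g\}$. Its \emph{height} is
$\Phi=(u+r)\circ\Psi^{-1}$, and its \emph{vertical spheres} are the
$\Psi(\{x\}\times S)$. For $|a|\le C_0$, the sets $\{\Phi\le a\}$ and
$\{\Phi\ge a\}$ are its \emph{lower} and \emph{upper caps}.
\end{defi}

Each cap carries a \emph{standard} complex structure, which we now define. Use
the coordinates $(x,r,s)$ transported by $\Psi$. Put $\ell=4C_0+1$, and fix
$\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,-\ell]$, $\chi=1$ on $[-1,\infty)$
and $|\chi'|\le1/(2C_0)$. Define a new coordinate $\rho$ by
\[
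r=\rho-\chi(\rho-a)\,u(x).
\]
Then $\rho=\Phi$ where $\rho\ge a-1$, and the lower cap is the product of $M$
with the disk $\{\rho\le a\}$. Give this disk a rotation invariant, positively
oriented complex structure sending $\partial_\rho$ to $\partial_s$ for
$\rho\ge a-\ell$. It is then the unit disk $\D$, with
$z=e^{2\pi(\rho-a+is)}$ for $\rho\ge a-\ell$. The standard structure $J$ is the
product structure on $M\times\D$. Upper caps are treated by reversing the signs
of $r,s,u$ and $a$.

Where $\chi$ vanishes, $J$ is compatible with $\Omega$. Elsewhere, for
$v=(\xi,\zeta)$ with $\zeta$ measured by $d\rho^2+ds^2$, we have
\[
\Omega(v,Jv)\ge|\xi|^2+\tfrac t2|\zeta|^2-t\,|du|\,|\xi|\,|\zeta| .
\]
So $\Omega$ tames $J$ as soon as $t\max|du|^2<2$. Note that $J$ preserves the
planes tangent to the vertical spheres.

\begin{lem}\label{ruling}
For $0<\eta<1/4$ there is $t_0>0$, depending only on $(M,\omega,I_M)$, $f$, $g$,
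$C_0$ and $\eta$, such that the following holds for $t<t_0$. Let
$\{\Phi\le a\}$ and $\{\Phi'\ge b\}$ be disjoint caps of frames $(\Psi,u)$ and
$(\Psi',u')$. Let $J$ be a tame almost complex structure on $X$ that is standard
on both caps.
\begin{enumerate}
\item The $J$-holomorphic spheres of class $B$ are the fibers of a smooth
fibration of $X$. There is an orientation preserving diffeomorphism $h_J$ of $M$
such that the fiber through the point of $M_-$ with $\Psi$-coordinate $x$ meets
$M_+$ at the point with $\Psi'$-coordinate $h_J(x)$. Along a smooth path of such
structures, $h_J$ varies smoothly.
\item We have $u'\circ h_J<u+b-a+2\eta$.
\item The fibration can be deformed, without changing $h_J$, to a fibration by
symplectic spheres that is vertical for the first frame on
$\{\Phi\le a-2\eta\}$ and for the second frame on $\{\Phi'\ge b+2\eta\}$.
\end{enumerate}
\end{lem}

\begin{proof}
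We use the following standard result \cite{Gr,Mc,HLS}; see also \cite{MS,We}.
For every tame $J$, a stable $J$-holomorphic curve of genus zero and class $B$
passes through each point of $X$. If all such curves are irreducible, then they
are embedded and are the fibers of a smooth fibration. This fibration varies
smoothly along any smooth path of structures with the same property.

Consider such a stable curve. The surfaces $M\times\{z\}$ in the two caps are
$J$-holomorphic and have class $[M]$. Since $B\cdot[M]=1$ and $[M]\cdot[M]=0$,
positivity of intersections shows that exactly one component $Z$ has
$Z\cdot[M]=1$. The classes of the other non-constant components are positive
multiples of $[M]$. So $Z$ has class $B-k[M]$ with $k\ge0$. Moreover, $Z$ meets
each $M\times\{z\}$ exactly once and transversely. In the two caps it is
therefore the graph of holomorphic maps $w_\pm:\D\to M$.

On the lower cap, $\Omega=\omega+t\,d((R+r)\,ds)$. By Stokes' theorem, for
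$a-1\le a'\le a$,
\begin{equation}\label{caparea}
\int_{Z\cap\{\Phi\le a'\}}\Omega=\int_{\{\rho\le a'\}}w_-^*\omega
+t\int_0^1\big(R+a'-u(w_-(a',s))\big)\,ds .
\end{equation}
In the upper cap the same formula holds, with last integrand
$R-b'+u'(w_+(b',s))$. The rest of $Z$ has positive area. Hence
\[
2Rt-k|M|\ \ge\ \int_\D w_-^*\omega+\int_\D w_+^*\omega+2Rt-4C_0t .
\]
If $4C_0t<|M|$, then $k=0$, so the curve is irreducible. Each $M\times\{z\}$ is
a positively transverse section of the resulting fibration. This proves (1).

The same inequality shows that $w_\pm$ has energy at most $4C_0t$. By the mean
value inequality \cite[Lemma 4.3.1]{MS}, for small $t$,
\begin{equation}\label{gradient}
|dw_\pm|=O(\sqrt t)\qquad\text{on }\{|z|\le e^{-\pi\eta}\},
\end{equation}
with a constant depending only on $(M,\omega,I_M)$, $C_0$ and $\eta$. On this
disk $w_-$ stays within $O(\sqrt t)$ of $x=w_-(0)$, and $w_+$ stays within
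$O(\sqrt t)$ of $h_J(x)$. Applying \eqref{caparea} with $a'=a-\eta/2$ and
$b'=b+\eta/2$, we get
\[
2Rt>t\big(2R+a-b-\eta-u(x)+u'(h_J(x))-O(\sqrt t)\big).
\]
This proves (2).

For (3), fix a smooth non-decreasing function $q$ on $[0,1]$ that vanishes on
$[0,e^{-4\pi\eta}]$ and is the identity on $[e^{-2\pi\eta},1]$. Let
$p(z)=q(|z|)\,z/|z|$. In every fiber, replace $w_\pm$ by $w_\pm\circ p$. For
each $z$, evaluation at $p(z)$ is a diffeomorphism from the space of fibers to
$M$. So the new spheres again form a fibration, with the same $h_J$, and they
are vertical where required. On the annulus $a-2\eta\le\rho\le a-\eta$, the form
$\Omega$ restricts to a new fiber as
\[
(w_-\circ p)^*\omega+t\big(1-\partial_\rho(u\circ w_-\circ p)\big)\,d\rho\wedge ds .
\]
The first term is non-negative, because $w_-$ is holomorphic and $p$ has
non-negative Jacobian. The second is positive for small $t$, by
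\eqref{gradient}. The upper cap is treated in the same way.
\end{proof}

The fibrations of Lemma \ref{ruling} will match level curves, but $h_J$ need not
preserve area. To control areas we use the following result.

Let $\Sigma_0$ be a sphere of area $v$, and let $E$ be a circle dividing it into
two disks of equal area. A time-dependent Hamiltonian $H$ on $\Sigma_0$ defines
an element $[H]$ of the group $\widetilde{\Ham}(\Sigma_0)\times\R$. Its first
component is the homotopy class of the flow, and its second is the time integral
of the mean of $H_s$.

\begin{theorem}[{\cite{EP}; see \cite[Thm.~1.13 and Sect.~7]{CG}}]\label{qm}
There is a function $\mu$ on this group such that:
\begin{enumerate}
\item $\mu(\gamma^n)=n\mu(\gamma)$ for $n\in\Z$, and
$|\mu(\gamma\gamma')-\mu(\gamma)-\mu(\gamma')|\le\Delta v$, where $\Delta$ is a
universal constant;
\item $\mu([H])\ge0$ if $H\ge0$;
\item $\mu([H])=\int_0^1e(s)\,ds$ if $H_s$ equals a constant $e(s)$ on $E$ for
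each $s$.
\end{enumerate}
\end{theorem}

Here $\mu$ is the homogenization of the spectral invariant of $E$, and the factor
$v$ in (1) comes from rescaling. By (1), $\mu$ is invariant under conjugation and
is bounded by $\Delta v$ on commutators. The statement holds for either sign
convention for Hamiltonian vector fields.

\begin{lem}\label{positive}
Let $Q$ be a compact connected oriented surface of genus $m$ with $n\ge1$
boundary circles. Let $\pi:V\to Q$ be a bundle of spheres. Let $\Omega$ be a
symplectic form on $V$ for which the fibers are symplectic, of area $v$, and
which induces the orientation of $Q$ on their $\Omega$-orthogonal planes. Let
$T\subset\pi^{-1}(\partial Q)$ be a Lagrangian bundle of circles over
$\partial Q$, each circle bisecting the area of its fiber. Suppose that
$\sigma_-,\sigma,\sigma_+$ are disjoint sections, that
$\sigma(\partial Q)\subset T$, and that $T$ separates $\sigma_-$ from $\sigma_+$
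over $\partial Q$. Then
\[
\int_Q\sigma^*\Omega\ge-(2m+n)\Delta v .
\]
\end{lem}

\begin{proof}
Choose a point $e_0\in E$ and one point on each side of $E$. By Smale's theorem
\cite{Sm}, the group of orientation preserving diffeomorphisms of $\Sigma_0$
fixing these three points is contractible, and so is its subgroup preserving $E$.
Hence there is a trivialization $V=Q\times\Sigma_0$ in which
$T=\partial Q\times E$ and $\sigma$ is the constant section $e_0$.

By Moser's argument with parameters, we deform this trivialization until $\Omega$
restricts to the fixed area form $\omega_0$ of $\Sigma_0$ on every fiber. Over
$\partial Q$ the deformation can be chosen to preserve $E$, because $E$ bisects
both area forms. During the deformation the boundary of the constant section
$e_0$ stays on the Lagrangian $T$, so its area does not change. We may thus still
assume that $\sigma=e_0$.

The form $\Omega-\omega_0$ vanishes on the fibers, and $H^2(Q)=H^1(\Sigma_0)=0$.
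Hence $\Omega=\omega_0+d\Theta$, where $\Theta$ is a $1$-form that vanishes on
vectors tangent to the fibers. For a path $\gamma$ in $Q$, the functions
$\Theta(\dot\gamma(s))$ form a Hamiltonian on $\Sigma_0$. With the convention
$\iota_{X_H}\omega_0=dH$, its flow is the parallel transport along $\gamma$
defined by the $\Omega$-orthogonal planes. Denote its class by $[\gamma]$.
Concatenation of paths corresponds to multiplication, and reversal to inversion.

Let $\gamma_1,\dots,\gamma_n$ be the oriented boundary circles of $Q$. As $T$ is
Lagrangian, $\Theta(\dot\gamma_k(s))$ is constant on $E$. By Stokes' theorem and
Theorem \ref{qm}(3),
\begin{equation}\label{muarea}
\int_Q\sigma^*\Omega=\sum_{k=1}^n\mu([\gamma_k]).
\end{equation}

Now cut $Q$ open to a square, with positively oriented coordinates
$(p,q)\in[0,1]^2$. Do this so that the boundary loop $\gamma$ of the square is a
product of $m$ commutators and of one conjugate of each $\gamma_k$. By Theorem
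\ref{qm}(1), $\mu([\gamma])$ differs from \eqref{muarea} by at most
$(2m+n)\Delta v$. It remains to show that $\mu([\gamma])\ge0$.

Let $F$ be the value of $\Omega$ on the horizontal lifts of $\partial_p$ and
$\partial_q$. By the assumption on orientations, $F\ge0$. Up to a Poisson bracket,
which has mean zero on each fiber, $F$ equals
$\partial_p\Theta(\partial_q)-\partial_q\Theta(\partial_p)$; it is the curvature of
the connection. Let $\gamma^p$ be the boundary loop of $[0,p]\times[0,1]$. The path
$p\mapsto[\gamma^p]$ goes from the identity to $[\gamma]$. By the formula for the
variation of holonomy, it is generated by the Hamiltonian
\[
H_p=\int_0^1F(p,q,\cdot)\circ\tau_{p,q}\,dq\ \ge0,
\]
where $\tau_{p,q}$ is parallel transport along a part of $\gamma^p$. Thus
$[\gamma]=[H]$, and Theorem \ref{qm}(2) applies.
\end{proof}

\section{Stability}\label{stab}

We now prove the main result.

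\begin{theorem}\label{main}
For all smooth functions $f,g$ on $M$,
\[
\tfrac13\,d_\omega(f,g)\le\delta_H(f,g)\le d_\omega(f,g).
\]
\end{theorem}

The key step is to interlace finitely many level curves of $f$ and $g$, in a way
that almost respects areas. Fix $\eps>0$ and levels $c_1<\dots<c_N$, with $N$ odd.
Put $u_j=f$ for odd $j$ and $u_j=g$ for even $j$. We assume that:
\begin{itemize}
\item $c_{j+1}-c_j>\eps$ for all $j$;
\item $c_j$ is a regular value of $u_j$;
\item all values of $f$ and $g$ lie strictly between $c_2$ and $c_{N-1}$.
\end{itemize}

\begin{prop}\label{interlace}
There are $R_0,t_0,C>0$ with the following property. Let $t<t_0$ and $R>R_0$.
Suppose that an admissible symplectomorphism $\Lambda$ of $X(t,R)$ satisfies
\begin{equation}\label{close}
|(f+r)\circ\Lambda-(g+r)|<\eps\qquad\text{on }\{|r|\le R_0\}.
\end{equation}
Then there are orientation preserving diffeomorphisms $\alpha,\beta$ of $M$ such
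that the sets
\[
A_j=\alpha^{-1}(\{f\le c_j\})\quad(j\text{ odd}),\qquad
A_j=\beta^{-1}(\{g\le c_j\})\quad(j\text{ even})
\]
satisfy $A_j\subset\Int A_{j+1}$. Moreover, one can assign a number $a(Q)$ to each
component $Q$ of $M\setminus\bigcup_j\partial A_j$ in such a way that:
\begin{enumerate}
\item $a(Q)\ge-Ct$;
\item $\sum_{Q\subset P}a(Q)=|\alpha(P)|$ for each component $P$ of
$M\setminus\bigcup_{j\text{ odd}}\partial A_j$;
\item $\sum_{Q\subset P}a(Q)=|\beta(P)|$ for each component $P$ of
$M\setminus\bigcup_{j\text{ even}}\partial A_j$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\eta\in(0,1/4)$ with $c_{j+1}-c_j\ge\eps+8\eta$ for all $j$. Let
$C_0=1+\eps+\max_j|c_j|$, which bounds $|f|$ and $|g|$, and let $R_0=5C_0+3$. We
take $t$ small enough for Lemma \ref{ruling} to apply. Let $(\Psi_j,u_j)$ be the
frame $(\id,f)$ for odd $j$ and the frame $(\Lambda,g)$ for even $j$. Let $\Phi_j$
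be its height, and put $H_j=\{\Phi_j=c_j\}$.

For $|b|\le C_0$, the hypersurface $\{\Phi_2=b\}$ lies in $\{|\Phi_1-b|<\eps\}$ by
\eqref{close}. The sets $\{\Phi_1\le b-\eps\}$ and $\{\Phi_1\ge b+\eps\}$ are
connected, and they contain $M_-$ and $M_+$ respectively. So they lie in
$\{\Phi_2<b\}$ and $\{\Phi_2>b\}$ respectively. It follows that the caps
$\{\Phi_j\le a\}$ and $\{\Phi_{j+1}\ge b\}$ are disjoint whenever $b-a\ge\eps$,
for either parity of $j$.
\\

\noindent{\bf Step 1: one fibration for all the levels.}
The caps $\{\Phi_j\le c_j+4\eta\}$ and $\{\Phi_{j+1}\ge c_{j+1}-4\eta\}$ are
disjoint. Extend their standard structures to a tame structure on $X$. Lemma
\ref{ruling} gives a diffeomorphism $h_j$ of $M$ and a fibration $\F_j$ by
symplectic spheres of class $B$. This fibration is vertical on
$\{\Phi_j\le c_j+2\eta\}$ and on $\{\Phi_{j+1}\ge c_{j+1}-2\eta\}$, in the
respective frames.

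In particular $\F_{j-1}$ and $\F_j$ agree on $\{|\Phi_j-c_j|\le2\eta\}$. So we
can use $\F_j$ between $H_j$ and $H_{j+1}$ for every $j$, and the vertical
fibration below $H_1$ and above $H_N$. We obtain a fibration by symplectic spheres
\[
\pi:X\to M,
\]
whose base we identify with $M_-$. The fiber over $x$ meets $H_j$ in the circle
$\Psi_j(\{x_j(x)\}\times\{r_j(x)\}\times\R/\Z)$, where
\[
x_1=\id,\qquad x_j=h_{j-1}\circ\dots\circ h_1,\qquad r_j=c_j-u_j\circ x_j .
\]

A fiber of $\F_j$ has area $2Rt$. Its vertical parts below $H_j$ and above
$H_{j+1}$ have areas $t(R+r_j)$ and $t(R-r_{j+1})$. So its part between $H_j$ and
$H_{j+1}$ has area $t(r_{j+1}-r_j)$. Since this part is symplectic,
$r_j<r_{j+1}$. Summing, we find that a fiber of $\pi$ has area $t(R+r_j)$ below
$H_j$, and total area $2Rt$. Define
\[
A_j=\{r_j\ge0\}=x_j^{-1}(\{u_j\le c_j\}).
\]
Then $A_j\subset\Int A_{j+1}$. Moreover,
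\[
T_j=H_j\cap\pi^{-1}(\partial A_j)=\Psi_j\big(\{u_j=c_j\}\times\{0\}\times\R/\Z\big)
\]
is a union of Lagrangian tori, and it bisects every fiber over $\partial A_j$.
\\

\noindent{\bf Step 2: construction of $\alpha$ and $\beta$.}
Let $j\le N-2$. The frames with indices $j$ and $j+2$ coincide. Consider their caps
$\{\Phi_j\le c_j+\eta\}$ and $\{\Phi_j\ge c_{j+2}-\eta\}$. Two fibrations by
symplectic spheres are vertical near both caps. One is the vertical fibration of
this frame. The other consists of $\F_j$ below $H_{j+1}$ and $\F_{j+1}$ above
$H_{j+1}$. The fibers of the latter have area $2Rt$ and meet $M_-$ once, so they too
have class $B$.

The tame complex structures on a symplectic vector space form a contractible space.
So do those that preserve a given symplectic plane. Hence there are tame structures
$J_0$ and $J_1$, standard on both caps, for which the fibers of the first and of the
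second fibration, respectively, are holomorphic. They can be joined by a smooth path
$J_\tau$ of tame structures that are standard on both caps. By Lemma \ref{ruling},
$k_j^\tau=h_{J_\tau}$ is an isotopy satisfying
\begin{equation}\label{isotopy}
k_j^0=\id,\qquad k_j^1=h_{j+1}\circ h_j,\qquad
u_j\circ k_j^\tau<u_j+c_{j+2}-c_j .
\end{equation}

For odd $j$, put $x_j^\tau=k^\tau_{j-2}\circ\dots\circ k_3^\tau\circ k_1^\tau$, with
$x_1^\tau=\id$. Let $A_j^\tau=(x_j^\tau)^{-1}(\{f\le c_j\})$. By \eqref{isotopy},
$A_j^\tau\subset\Int A_{j+2}^\tau$ for every $\tau$. So the maps $(x_j^\tau)^{-1}$,
restricted to the curves $\{f=c_j\}$, together define an isotopy of the union of
these curves. Extend it to an ambient isotopy $e_\tau$ with $e_0=\id$. By continuity,
$e_\tau(\{f\le c_j\})=A_j^\tau$. Then $\alpha=e_1^{-1}$ satisfies
\begin{equation}\label{alpha}
\alpha(A_j)=\{f\le c_j\},\qquad \alpha=x_j\ \text{ on }\partial A_j
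\qquad(j\text{ odd}).
\end{equation}
For even $j$ we have $x_j=k^1_{j-2}\circ\dots\circ k^1_2\circ h_1$. The same argument,
followed by composition with $h_1$, gives an orientation preserving $\beta$ with
$\beta(A_j)=\{g\le c_j\}$ and $\beta=x_j$ on $\partial A_j$.
\\

\noindent{\bf Step 3: the numbers $a(Q)$.}
The part of $X$ between $H_1$ and $H_N$ is a bundle of annuli over $M$, and each
$H_j$ is a bundle of essential circles in it. Start with the section
$H_1\cap\{s=0\}$. Over disjoint neighborhoods of the sets $\partial A_j$, slide it
along the fibers until it lies in $H_j$ over $\partial A_j$. We obtain a section
$\sigma$ that misses the poles and satisfies $\sigma(\partial A_j)\subset T_j$.
Define
\[
a(Q)=\int_Q\sigma^*\Omega .
\]
Since $\sigma$ is homotopic to $M_-$, we have $\sum_Qa(Q)=|M|$.

Both $H_1$ and $H_N$ lie in $\{|r|<R_0\}$, and $\pi$ is vertical for the frame
$(\id,f)$ below $H_1$ and above $H_N$. So we may discard $\{|r|>R_0\}$ and collapse
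the boundary circles. Then $\pi$ becomes a fibration of $X(t,R_0)$ whose fibers have
area $2R_0t$. The tori $T_j$ still bisect these fibers, and they separate the two new
poles.

If there are no curves $\partial A_j$, then $Q=M$ and (1) is clear. Otherwise we apply
Lemma \ref{positive} over the closure of $Q$, with the poles as $\sigma_\pm$. The genus
of $Q$ is at most that of $M$. The number of its boundary circles is at most the total
number of components of the curves $\{u_j=c_j\}$. Neither bound depends on $t$ or on
$\Lambda$, so (1) follows.

Let $P$ be as in (2), and let $\pr:X\to M$ be the first projection. Away from the
poles, $\Omega=\pr^*\omega+t\,d(r\,ds)$, and $r$ vanishes on $\sigma(\partial P)$.
Hence
\[
\sum_{Q\subset P}a(Q)=\int_P(\pr\circ\sigma)^*\omega .
\]
By \eqref{alpha}, the maps $\pr\circ\sigma$ and $\alpha$ agree on $\partial P$. So this
integral equals $|\alpha(P)|+n_P|M|$ for some integer $n_P$. Summing over $P$ gives
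$\sum_Pn_P=0$. If there is only one $P$, we are done.

Otherwise, note that the sets $\alpha(P)$ are the components of the complement of the
fixed curves $\{f=c_j\}$, $j$ odd. Each of them therefore has area at most $|M|-c'$,
with $c'>0$ independent of $t$. A negative $n_P$ would give
$\sum_{Q\subset P}a(Q)\le-c'$. For small $t$ this contradicts (1), because the number
of sets $Q$ is bounded. Thus all $n_P$ are non-negative, and hence zero. This proves
(2). The same argument in the coordinates transported by $\Lambda$ proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The second inequality is part of Proposition \ref{limit}. For the first, we may assume
that $f$ and $g$ have mean zero. Let $\delta_H(f,g)/2<\eps'<\eps<e$. By Proposition
\ref{limit}, $D_{t/2}(f,g)<\eps't$ for all $t>0$. So Lemma \ref{suspension} applies,
with constants $c=c(t)\in(-\eps',\eps')$. Choose a sequence $t\to0$ along which $c(t)$
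converges, and add its limit to $g$. For all small $t$ in this sequence and every
$R_0$, there is then an admissible $\Lambda$ satisfying \eqref{close}.

By Sard's theorem, for almost every $c_0$ all the numbers in $c_0+e\Z$ are regular
values of both $f$ and $g$. Choose the levels $c_j$ to be consecutive terms of such a
progression, extending far enough in both directions. Apply Proposition
\ref{interlace}.

We have $A_2=\emptyset$ and $A_{N-1}=M$. So each point of $M$ lies in
$A_{j+1}\setminus A_j$ for some $j$ with $2\le j\le N-2$. At this point, one of the
functions $f\circ\alpha$ and $g\circ\beta$ takes a value in $(c_j,c_{j+2}]$, and the
other takes a value in $(c_{j-1},c_{j+1}]$. Hence
\begin{equation}\label{three}
|f\circ\alpha-g\circ\beta|\le3e .
\end{equation}
This argument uses only the images of the sets $A_j$ under $\alpha$ and $\beta$.

It remains to correct the areas. Add $2Ct$ to each $a(Q)$, and rescale so that the sum
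is again $|M|$. The resulting numbers $a'(Q)$ are positive and equal $a(Q)+O(t)$. Choose
an area form $\nu$ on $M$ with $\int_Q\nu=a'(Q)$ for all $Q$.

Let $P$ range over the components of $M\setminus\bigcup_{j\text{ odd}}\partial A_j$. By
Proposition \ref{interlace}(2), $\int_P\nu=|\alpha(P)|+O(t)$. The sets $\alpha(P)$ do
not depend on $t$. So we can add to $\omega$ multiples, of size $O(t)$, of fixed
$2$-forms supported in these sets, and obtain an area form $\omega_f$ with
$\int_{\alpha(P)}\omega_f=\int_P\nu$ for all $P$. By Moser's argument, there is a
diffeomorphism $\xi$, uniformly $O(t)$-close to the identity, with
$\xi^*\omega=\omega_f$.

The form $\alpha^*\omega_f-\nu$ has integral zero over each $P$. It therefore has a
primitive whose restriction to the curves $\partial A_j$, $j$ odd, vanishes. The
corresponding Moser vector field is tangent to these curves. We obtain a diffeomorphism
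$\alpha_1$ with $\alpha_1^*\omega_f=\nu$ and $\alpha_1(A_j)=\alpha(A_j)$ for odd $j$.
Then $\alpha_2=\xi\circ\alpha_1$ satisfies
\[
\alpha_2^*\omega=\nu,\qquad f\circ\alpha_2=f\circ\alpha_1+O(t).
\]

Construct $\beta_1$ and $\beta_2$ in the same way, using the even levels. Inequality
\eqref{three} also holds for $\alpha_1$ and $\beta_1$. So
$h=\beta_2\circ\alpha_2^{-1}$ belongs to $\Sy$ and satisfies $|f-g\circ h|\le3e+O(t)$.
Letting $t\to0$ gives $d_\omega(f,g)\le6e$. Letting $e$ decrease to $\delta_H(f,g)/2$
completes the proof.
\end{proof}

\section{Consequences for other stable metrics}\label{conseq}

We first forget the measure and return to labeled Reeb graphs. The edit distance is
Hofer stable. Up to a factor $3$, it also remains optimal among the distances with this
stronger stability property.

\begin{cor}\label{edit}
Let $f,g$ be simple Morse functions. Then
\[
\bar d_E(\Gamma_f,\Gamma_g)\le\tfrac32\,\delta_H(f,g).
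\]
Conversely, the infimum of $\delta_H(f,g')$, over all simple Morse functions $g'$ with
the same labeled Reeb graph as $g$, is at most $2\,\bar d_E(\Gamma_f,\Gamma_g)$.
\end{cor}

\begin{proof}
The first claim follows from \eqref{dEomega} and Theorem \ref{main}. For the second,
take $g'=g\circ\xi$, where $\xi$ is any diffeomorphism. Then
$\delta_H(f,g')\le\osc(f-g\circ\xi)$, and we apply \eqref{dEomega}.
\end{proof}

The bottleneck distance and the functional distortion distance of \cite{BGW} are bounded
by $d_E$ \cite[Cor.~5.8, 5.9]{DL}. So they inherit this stability, again up to an
additive constant in $g$. Moreover, the proof of \cite[Cor.~5.8]{DL} exhibits two
functions with equal persistence diagrams and non-isomorphic labeled Reeb graphs. By
Corollary \ref{edit}, the conjugacy classes of their flows separate at a positive rate.
Hence $\delta_H$ admits no upper bound by a multiple of the bottleneck distance.

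Next we show that approximate conjugacy to first order implies exact conjugacy.

\begin{cor}\label{rigid}
For simple Morse functions $f,g$, the following are equivalent:
\begin{enumerate}
\item for some $c\in\R$, the measured Reeb graphs of $f$ and $g+c$ are isomorphic;
\item there is $h\in\Sy$ with $\p_f^t=h^{-1}\p_g^th$ for all $t$;
\item there are $t_n\to0^+$ and $h_n\in\Sy$ with
$d_H(\p_f^{t_n},h_n^{-1}\p_g^{t_n}h_n)=o(t_n)$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{IKMthm} shows that (1) implies (2), and (2) clearly implies (3). Assume (3).
Then $\delta_H(f,g)=0$, so $d_\omega(f,g)=0$ by Theorem \ref{main}. After adding a
constant to $g$, we find $h_n\in\Sy$ with $\|f-g\circ h_n\|_{C^0}\to0$. By Theorem
\ref{DLthm}, $f$ and $g$ have the same critical values.

Let $I$ be a closed interval, possibly a point, whose endpoints are regular values.
Enlarging $I$ slightly only adds thin collars to $f^{-1}(I)$ and $g^{-1}(I)$. For large
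$n$, the map $h_n$ sends $f^{-1}(I)$ into such an enlargement of $g^{-1}(I)$, and
$h_n^{-1}$ does the reverse. So $h_n$ induces a bijection between the components of
$f^{-1}(I)$ and those of $g^{-1}(I)$. These bijections are compatible with inclusions of
intervals. The areas of corresponding components differ by an amount that tends to zero
as $n\to\infty$.

Choose regular values $b_0<\dots<b_m$ that enclose all critical values, with exactly one
critical value between any two consecutive ones. Along a subsequence, the bijections for
the points $b_i$ and the intervals $[b_{i-1},b_i]$ do not depend on $n$. They define an
isomorphism of the labeled Reeb graphs. By compatibility, this isomorphism also induces
the bijection for every interval $I$ of regular values. It therefore preserves the measure
of every segment lying over such an interval, which proves (1).
\end{proof}

Finally, the upper bound in Theorem \ref{main} is attained on an infinite-dimensional
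family.

\begin{cor}\label{height}
Let $M$ be the round sphere, and let $f,g$ be non-decreasing functions of the height. Then
$\delta_H(f,g)=d_\omega(f,g)=\osc(f-g)$.
\end{cor}

\begin{proof}
Let $e>\delta_H(f,g)/2$, and normalize $f$ and $g$ as in the proof of Theorem \ref{main}.
This normalization does not depend on the levels $c_j$. Almost every $b\in\R$ can be chosen
as one of these levels, with an index of either parity. Sum the numbers $a(Q)$ of
Proposition \ref{interlace} over $A_j$ and over $A_{j+1}$, and let $t\to0$. We obtain, for
almost every $b$,
\[
|\{f\le b\}|\le|\{g\le b+e\}|,\qquad|\{g\le b\}|\le|\{f\le b+e\}| .
\]
All these sublevel sets are spherical caps about the lowest point. So $|f-g|\le e$, and
therefore $\osc(f-g)\le\delta_H(f,g)$. On the other hand,
$\delta_H(f,g)\le d_\omega(f,g)\le\osc(f-g)$ by Proposition \ref{limit}.
\end{proof}

\end{document}
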